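# Boundary null controllability of coupled heat equations without geometric control or product structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ heat equations, coupled by a constant matrix and driven by $m$ Dirichlet controls acting on a small part of the boundary. For $m<n$ and dimension $d\ge2$, null controllability was known only in product domains or under a geometric control condition. We settle the problem on all domains with connected real-analytic boundary. Null controllability holds, in any time and from any boundary set of positive measure, if and only if the Fattorini–Hautus test holds. We also settle it for cascade systems of any size on all convex polytopes, and for the $2\times2$ cascade on all smooth domains whose control region contains a flat patch.

## 1. Problem and results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set that is either $C^\infty$ or a convex polytope. Let $\gamma\subset\partial\Omega$, $A\in\mathbb C^{n\times n}$ and $B\in\mathbb C^{n\times m}$. Consider

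$$
\partial_ty=\Delta y+Ay\ \text{ in }(0,T)\times\Omega,\qquad y=\mathbf 1_\gamma Bu\ \text{ on }(0,T)\times\partial\Omega,\qquad y(0)=y_0. \tag{1}
$$

For $u\in L^2((0,T)\times\gamma;\mathbb C^m)$, the solution is defined by transposition and lies in $C([0,T];H^{-1})$. The system is *null controllable with cost $K$* if every $y_0\in L^2$ can be steered to $y(T)=0$ with $\|u\|_{L^2}\le K\|y_0\|_{L^2}$. The model case is the cascade

$$
\partial_ty_1=\Delta y_1,\quad \partial_ty_2=\Delta y_2+y_1,\qquad y_1|_{\partial\Omega}=\mathbf 1_\gamma u,\quad y_2|_{\partial\Omega}=0. \tag{2}
$$

Put $M=A^*$ and $\mathcal L=\Delta+M$, with Dirichlet conditions. For $\Sigma\subset\partial\Omega$, the *Fattorini–Hautus test* is

$$
\mathcal L\psi=\zeta\psi\ \ (\zeta\in\mathbb C),\quad B^*\partial_\nu\psi=0\text{ on }\Sigma\quad\Longrightarrow\quad\psi=0. \tag{H$_\Sigma$}
$$

Testing with a constant vector times a Dirichlet eigenfunction shows that it implies the *Kalman condition*

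$$
\operatorname{rank}[B,AB,\dots,A^{n-1}B]=n. \tag{K}
$$

### Previous results

The scalar heat equation is null controllable from any open $\gamma$ [16]. For systems with fewer controls than equations, the following was known.

* **Dimension one.** Fernández-Cara, González-Burgos and de Teresa [14] solved the case $n=2$. Ammar Khodja, Benabdallah, González-Burgos and de Teresa [6] solved the general case. Higher dimensions were left open; see the survey [7].
* **Geometric control.** Alabau-Boussouira and Léautaud [3] and Alabau-Boussouira [1, 2] treated symmetric and cascade couplings, possibly variable, when $\gamma$ controls the wave equation.
* **Product domains.** Benabdallah, Boyer, González-Burgos and Olive [10] treated cylinders with $\gamma$ in a base. Further tensorized problems were solved in [11] and [5].
* **General domains.** Olive [20] studied approximate controllability through the test $(\mathrm H_\gamma)$. He recently showed [21] that the test gives null controllability if that property is already known up to finite-dimensional spaces.

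To my knowledge, null controllability was open even for (2) on a disc with $\gamma$ a short arc, or on a general triangle.

### New results

Call a compact set $\Gamma_0\subset\partial\Omega$ *wave-observing* if, for some $S_0$ and $C$, all finite-energy solutions of the scalar Dirichlet wave equation satisfy

$$
\|\nabla_{s,x}\eta(0)\|_{L^2(\Omega)}\le C\|\partial_\nu\eta\|_{L^2((0,S_0)\times\Gamma_0)}.
$$

The whole boundary of a smooth domain is wave-observing [17]. So is any set satisfying the geometric control condition of [9].

**Theorem 1.** *Suppose that $\Gamma=\partial\Omega$ is connected and real-analytic, and that $\gamma\subset\Gamma$ has positive surface measure. For arbitrary $A$ and $B$, the following are equivalent:*

1. *$(\mathrm H_\Gamma)$ holds.*
2. *System (1) is approximately controllable in some time.*
3. *System (1) is null controllable in some time.*
4. *System (1) is null controllable in every time, with cost $e^{C/T}$ for $T\le1$.*

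*More generally, this holds whenever $\Omega$ is smooth, $\Gamma\subset\partial\Omega$ is relatively open and real-analytic, $\Gamma$ has finitely many components and contains a wave-observing set, and $\gamma\subset\Gamma$ has positive measure in each component.*

**Corollary.** *Let $\Omega$ and $\gamma$ be as in Theorem 1.*

*(a) Suppose that no two distinct eigenvalues of $A$ differ by a difference of Dirichlet eigenvalues. Then null controllability is equivalent to (K). In particular, (2) is null controllable in every time.*

*(b) On the unit ball with $m=1$, null controllability holds if and only if (K) holds and $\mu-\mu'\ne j_{\alpha,k}^2-j_{\alpha,l}^2$ for all distinct eigenvalues $\mu,\mu'$ of $A$, all $\alpha\in\frac d2-1+\mathbb N_0$, and all $k,l\ge1$. Here $j_{\alpha,k}$ are the positive zeros of the Bessel function $J_\alpha$.*

**Theorem 2.** *Let $\Omega$ be a convex polytope and let $\gamma\subset\partial\Omega$ be nonempty and relatively open. Suppose that $A$ has a single eigenvalue. Then (1) is null controllable if and only if (K) holds. In that case it is null controllable in every time, with cost $e^{C/T}$ for $T\le1$.*

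**Theorem 3.** *Let $\Omega$ be any smooth bounded domain. Suppose that $\gamma$ contains a nonempty relatively open subset of $\partial\Omega$ lying in a hyperplane, and that $(A-\mu I)^2=0$ for some $\mu$, as in (2). Then (1) is null controllable if and only if (K) holds. In that case it is null controllable in every time, with cost $e^{C_b/T^b}$ for $T\le1$ and every $b>1$.*

An arbitrary curved patch on a boundary that is merely $C^\infty$ is not covered, and that case remains open.

### Method

The main idea comes from Ammar Khodja, Benabdallah, González-Burgos, Morancey and de Teresa [5]. On a cylinder, they first solve the problem with observation on the whole base. They then show, by one absorption argument, that restricting the observed signals to a small set is invertible for a norm with weight $e^{-\alpha/t^b}$. Proposition 8 below is such a restriction inequality on a curved boundary.

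Both steps in [5] use separation of variables. For the first step, we replace it by a Markov inequality for the observed components (Lemma 5). For the second, we use analytic propagation of smallness. That tool was applied to boundary observation of the scalar equation in [8], and of all components of a system in [13].

Theorems 2 and 3 need one more ingredient: a differential operator that turns the incomplete data on a flat patch into the full Cauchy data of a harmonic function.

## 2. Notation and quoted results

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\|\cdot\|_E$ for the $L^2(E)$ norm. Constants may depend on fixed data, but never on the solution or on $T,t,L,\tau$.

Let $(\lambda_k,\phi_k)$ be the orthonormal Dirichlet eigenpairs of $-\Delta$. A *finite sum* is a function $a=\sum a_k\phi_k$ with finitely many nonzero vectors $a_k$. Let $E_L$ be the space of finite sums involving only $\lambda_k\le L^2$. Fix $T_0\in(0,1]$ such that $\|e^{tM}-I\|\le\frac12$ on $[0,T_0]$.

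For finite sums $z_0$ and $a$, set

$$
z(t)=e^{t\mathcal L}z_0,\qquad F(t)=B^*\partial_\nu z(t),\qquad w_a(s)=\sum_{j\ge0}\frac{s^{2j}}{(2j)!}\mathcal L^ja\quad(s\in\mathbb C).
$$

Thus $\partial_s^2w_a=\mathcal Lw_a$. By standard duality and density, null controllability with cost $K$ in time $T\le1$ follows from

$$
\|z(T)\|\le K\int_0^T\|F(t)\|_\gamma\,dt\qquad\text{for all finite sums }z_0. \tag{3}
$$

It suffices to treat $T\le T_0$.

Besides standard elliptic regularity, we use the following results. A family of functions is *uniformly analytic* if, in a chart near each point, $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!$ with $C$ independent of $f$.

**(R1) Analyticity [19].** Solutions of $(\Delta+M)f=0$ that are bounded in $L^2$ are uniformly analytic in the interior. They are also uniformly analytic up to any analytic part of the boundary on which they vanish. This includes harmonic functions.

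**(R2) Propagation of smallness** ([22], [8, Theorem 4], and a finite chain of charts). Take a uniformly analytic family on a connected analytic manifold, a compact set $K$, and a set $E$ of positive measure. Then $\sup_K|f|\le C\|f\|_E^\theta$, with $C$ and $\theta\in(0,1)$ independent of $f$.

**(R3) Spectral inequality** ([16], [8, Theorem 3]). For every ball $\omega\subset\Omega$, $L\ge1$ and $a\in E_L$, one has $\|a\|\le e^{C_\omega L}\|a\|_\omega$.

**(R4) Cauchy stability [4].** Let $v$ be harmonic, even in $x_d$, and bounded by $1$ in a fixed ball $\mathcal B$ centred at the origin. Then $|v|\le C\|v\|^\theta_{\mathcal B\cap\{x_d=0\}}$ on a fixed smaller concentric ball, for some $\theta\in(0,1)$.

**(R5) Boundary Carleman estimate [16].** Let $p$ be a smooth boundary point of a domain $D$, and let $\psi$ be smooth with $\partial_\nu\psi(p)\ne0$. Put $\varphi=e^{\beta\psi}-1$, with $\beta$ large and fixed. For large $\tau$, all $f\in C^\infty(\overline D)$ that vanish on $\partial D$ and are supported in a fixed small neighbourhood of $p$ satisfy

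$$
\tau^{3/2}\|e^{\tau\varphi}f\|_D\le C\|e^{\tau\varphi}\Delta f\|_D+C\tau^{1/2}\|e^{\tau\varphi}\partial_\nu f\|_{\partial D}.
$$

We also need a version of the transmutation of Ervedoza and Zuazua [12].

**Lemma 4.** *Fix $R>0$. For $T\le T_0$ and $z_0\in E_L$, there is $a\in E_L$ such that $\|z(T)\|\le e^{C/T}\|a\|$ and, for every measurable $\Sigma\subset\partial\Omega$,*

$$
\sup_{s\in\mathbb C,\ |s|\le R}\|B^*\partial_\nu w_a(s)\|_\Sigma\le\int_0^T\|F(t)\|_\Sigma\,dt.
$$

*Proof.* Set

$$
g(t)=\exp\Big(-\frac{3R^2}{t}-\frac{3R^2}{T-t}\Big),\qquad a=\int_0^Tg(t)z(t)\,dt.
$$

Let $\delta=\min(t,T-t)$. Cauchy's inequality on the disc of radius $\delta/2$ about $t$ gives $|g^{(j)}(t)|\le j!(2/\delta)^je^{-2R^2/\delta}$. Since $j!/(2j)!\le1/j!$, the kernel

$$
k(t,s)=\sum_{j\ge0}(-1)^jg^{(j)}(t)\frac{s^{2j}}{(2j)!}
$$

satisfies $|k|\le1$ for $|s|\le R$. Integration by parts gives $w_a(s)=\int_0^Tk(t,s)z(t)\,dt$, which proves the displayed inequality.

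By the choice of $T_0$,

$$
|a_k|\ge\tfrac12|z_{0,k}|\int_0^Tg(t)e^{-\lambda_kt}dt\ge\tfrac13|z_k(T)|\int_0^Tg(t)\,dt\ge e^{-C/T}|z_k(T)|.\qquad\square
$$

## 3. Observation from a large part of the boundary

In this section $\Omega$ is smooth. The observed part $B^*w_a$ solves the scalar wave equation with source $B^*Mw_a$. The next lemma shows that, over long times and at high frequency, this source is small compared with the energy of $B^*w_a$ itself.

**Lemma 5.** *Assume (K). There is a constant $c_n$, depending only on $n$, with the following property. For every $S>0$ there is $\lambda_*\ge1$ such that, if $\lambda\ge\lambda_*$, if $w:\mathbb R\to\mathbb C^n$ solves $w''=(M-\lambda)w$, and if $\eta=B^*w$, then*

$$
\int_0^S|B^*Mw|^2\le\frac{c_n}{S^2}\int_0^S\big(|\eta'|^2+\lambda|\eta|^2\big),\qquad |w(0)|\le\lambda^n\|\eta\|_{(0,S)}. \tag{4}
$$

*Proof.* By scaling and equivalence of norms, polynomials of degree less than $n$ satisfy $\|P'\|_{(0,S)}\le k_nS^{-1}\|P\|_{(0,S)}$. Put $c_n=2k_n^2+1$. It suffices to show that every sequence of nonzero solutions with $\lambda\to\infty$ has a subsequence along which (4) eventually holds.

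Put $\omega=\sqrt\lambda$ and $R=\omega(I-M/\lambda)^{1/2}-\omega I$, so that $R=O(1/\omega)$. Then

$$
w=\sum_\pm e^{\pm is(\omega+R)}a_\pm,\qquad \eta=\sum_\pm e^{\pm i\omega s}p_\pm,\qquad p_\pm=B^*e^{\pm isR}a_\pm. \tag{5}
$$

Also $B^*M^jw=(\partial_s^2+\lambda)^j\eta$. By (K), $\eta\not\equiv0$, so we may normalize $\sum_\pm\sum_{j<n}|p_\pm^{(j)}(0)|^2=1$.

By Cayley–Hamilton, each $p_\pm$ solves a monic differential equation of order $n$ whose other coefficients tend to zero. Along a subsequence, $p_\pm$ therefore converge in $C^\infty([0,S])$ to polynomials $P_\pm$ of degree less than $n$, not both zero. Moreover,

$$
\omega^{-1}B^*Mw=\sum_\pm e^{\pm i\omega s}\big(\pm2ip_\pm'+p_\pm''/\omega\big).
$$

The Riemann–Lebesgue lemma removes the cross terms, giving

$$
\frac1\lambda\int_0^S|B^*Mw|^2\to4\sum_\pm\|P'_\pm\|_{(0,S)}^2.
$$

In the same way, both $\int_0^S|\eta|^2$ and $\lambda^{-1}\int_0^S|\eta'|^2$ tend to $\sum_\pm\|P_\pm\|_{(0,S)}^2>0$. So the first inequality in (4) holds eventually. The second does too, because (K) gives

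$$
|w(0)|\le C\sum_{j<n}|(\partial_s^2+\lambda)^j\eta(0)|\le C\lambda^{n-1}.\qquad\square
$$

**Lemma 6.** *Let $\Gamma_0$ be wave-observing and assume $(\mathrm H_{\Gamma_0})$. Put $\Phi_a=B^*\partial_\nu w_a|_{\Gamma_0}$. There are $S,r,C$ such that every finite sum satisfies*

$$
\|a\|\le C\|\Phi_a\|_{H^{2r}(0,S;L^2(\Gamma_0))}.
$$

*Proof. High frequencies.* Let $\partial_s^2\eta-\Delta\eta=f$ with Dirichlet conditions, on an interval $I$ of length $S_0$. Split $\eta$ into a free solution and a solution with zero initial data. Apply observability to the first, and the energy and normal-trace estimates [17] to the second. This gives

$$
\int_I\|\nabla_{s,x}\eta\|^2\le C_0\int_I\big(\|\partial_\nu\eta\|_{\Gamma_0}^2+\|f\|^2\big).
$$

By summation, the same $C_0$ works on $(0,S)$ whenever $S$ is a multiple of $S_0$. Choose such an $S$ with $C_0c_nS^{-2}\le\frac12$, and take $\lambda_*$ from Lemma 5.

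Suppose that $a$ contains only modes with $\lambda_k\ge\lambda_*$. Take $\eta=B^*w_a$ and $f=B^*Mw_a$. Summing the first inequality of (4) over the modes lets us absorb $f$. The second inequality then gives

$$
\sum_k\lambda_k^{-2n}|a_k|^2\le C\|\Phi_a\|^2_{(0,S)\times\Gamma_0}. \tag{6}
$$

*Low frequencies.* We filter these out, in the spirit of Haraux [15]. Choose a polynomial $\pi$ of degree $r\ge n+1$ such that $\pi(M-\lambda_k)=0$ whenever $\lambda_k<\lambda_*$.

For a general finite sum, write $a=a'+a''$, with $a_k'\in\ker\pi(M-\lambda_k)$ and $a_k''$ orthogonal to this kernel. For large $k$, the matrix $\pi(M-\lambda_k)$ has an inverse of norm $O(\lambda_k^{-r})$. Hence $a'$ lies in a fixed finite-dimensional $\mathcal L$-invariant space $\mathcal N$, and

$$
\lambda_k|a_k''|\le C\lambda_k^{-n}|\pi(M-\lambda_k)a_k|\qquad\text{for all }k.
$$

Apply (6) to $\pi(\mathcal L)a$, whose observation is $\pi(\partial_s^2)\Phi_a$. We obtain

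$$
\|a''\|_{H^2}\le C\|\Phi_a\|_{H^{2r}(0,S;L^2(\Gamma_0))}.
$$

The map $a'\mapsto\Phi_{a'}$ is injective on $\mathcal N$. Indeed, its kernel is $\mathcal L$-invariant, because $\Phi_{\mathcal La'}=\partial_s^2\Phi_{a'}$. A nonzero kernel would contain an eigenvector, contradicting $(\mathrm H_{\Gamma_0})$. Therefore

$$
\|a'\|\le C\|\Phi_a-\Phi_{a''}\|_{(0,S)\times\Gamma_0}.
$$

Finally, in the notation of (5), the modal propagators $\cos(s(\omega+R))$ are uniformly bounded on $[0,S]$. So $\|\Phi_{a''}\|_{(0,S)\times\Gamma_0}\le C\|a''\|_{H^2}$. Combining these three estimates proves the lemma. $\square$

Apply Lemma 4 with radius $S+1$, Cauchy's inequalities in $s$, and Lemma 6. This gives the following result, valid for any coupling matrix on any smooth domain.

**Proposition 7.** *Under the assumptions of Lemma 6,*

$$
\|z(T)\|\le e^{C/T}\int_0^T\|F(t)\|_{\Gamma_0}\,dt\qquad(0<T\le T_0). \tag{7}
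$$

## 4. The restriction inequality and Theorem 1

Assume the general geometric hypotheses of Theorem 1, and $(\mathrm H_\Gamma)$. Enlarge the wave-observing set $\Gamma_0\subset\Gamma$ so that it has interior points in every component of $\Gamma$. Normal derivatives of eigenfunctions are analytic on $\Gamma$, so $(\mathrm H_{\Gamma_0})$ holds. Thus (7) is available.

**Proposition 8.** *There is $\alpha>0$ such that, for all $T\le T_0$ and all finite sums $z_0$,*

$$
I:=\int_0^Te^{-\alpha/t}\|F(t)\|_{\Gamma_0}\,dt\ \le\ \int_0^T\|F(t)\|_\gamma\,dt. \tag{8}
$$

*Proof.* For $0<h<t\le T$, put $f=B^*e^{hM}z(t-h)$ and

$$
U(s,x)=\sum_ke^{-h\lambda_k}\cosh(s\sqrt{\lambda_k})\,f_k\phi_k(x).
$$

This function is harmonic, vanishes on $\mathbb R\times\partial\Omega$, and satisfies $\partial_\nu U(0)=F(t)$. Since $\sqrt\lambda-h\lambda\le1/(4h)$,

$$
\|U\|_{(-1,1)\times\Omega}\le Ce^{1/(4h)}\|z(t-h)\|.
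$$

Apply (R1), and then (R2) on each component of $\Gamma$. For a fixed $\theta\in(0,1)$, we get

$$
\|F(t)\|_{\Gamma_0}\le e^{C/h}\|F(t)\|_\gamma^\theta\,\|z(t-h)\|^{1-\theta}. \tag{9}
$$

Take $h=\theta t/4$. Estimate (7) on the interval $(t-2h,t-h)$ gives

$$
\|z(t-h)\|\le e^{C/t}\exp\Big(\frac{\alpha}{(1-\theta/2)t}\Big)I.
$$

Set $\kappa=(1-\theta)/(1-\theta/2)<1$. Substituting into (9),

$$
e^{-\alpha/t}\|F(t)\|_{\Gamma_0}\le e^{(C_1-(1-\kappa)\alpha)/t}\,\|F(t)\|_\gamma^\theta\,I^{1-\theta},
$$

where $C_1$ does not depend on $\alpha$. Choose $\alpha=C_1/(1-\kappa)$ and integrate. Hölder's inequality and $T\le1$ give

$$
I\le I^{1-\theta}\Big(\int_0^T\|F(t)\|_\gamma\,dt\Big)^\theta.
$$

Since $I$ is finite, (8) follows. $\square$

**Proof of Theorem 1.** Assume statement 1. Estimate (7) on $(T/2,T)$ gives $\|z(T)\|\le e^{(2C+2\alpha)/T}I$. Together with (8), this proves (3) with $K=e^{C'/T}$. Statements 3 and 4 follow.

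By density, (3) holds for $z_0\in H^1_0$. Since $e^{T\mathcal L}$ is injective, zero observation forces $z_0=0$. By duality, this is statement 2.

Conversely, suppose $\psi\ne0$ violates $(\mathrm H_\Gamma)$. Then $\langle y(T),\psi\rangle=e^{\bar\zeta T}\langle y_0,\psi\rangle$ for every control, so statements 2, 3 and 4 fail. $\square$

The last argument also proves the necessity of (K) in Theorems 2 and 3.

**Proof of the Corollary.** An eigenfunction of $\mathcal L$ has the form $\psi=\sum a_k\phi_k$, where $Ma_k=(\zeta+\lambda_k)a_k$.

In (a), only one value of $\lambda_k$ can occur. Thus $M\psi$ is a multiple of $\psi$, and $B^*\psi$ lies in a single Dirichlet eigenspace. If $B^*\partial_\nu\psi=0$ on $\Gamma$, Holmgren's theorem gives $B^*\psi=0$. Then $B^*M^j\psi=0$ for all $j$, and (K) gives $\psi=0$.

In (b), the test decouples over spherical harmonics. For each harmonic, the eigenvalues $j_{\alpha,k}^2$ are simple, and the normal derivatives are nonzero multiples of that harmonic. If none of the excluded equalities holds, only one term occurs, and we conclude as in (a). If one holds, a nontrivial combination of two terms satisfies the single linear equation $B^*\partial_\nu\psi=0$. $\square$

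## 5. Flat patches: a common reduction

Assume (K) and the hypotheses of Theorem 2 or Theorem 3. Multiplying $z$ by an exponential in $t$, we may assume that $M$ is nilpotent. Choose coordinates so that, near $0$, $\Omega$ is $\{x_d>0\}$ and its boundary lies in $\gamma$.

Let $D=(-2,2)\times\Omega$. For $L\ge1$ and nonzero $a\in E_L$, set

$$
Z(s)=w_a(is),\qquad \varepsilon=\sup_{-1\le s\le1}\|B^*\partial_\nu Z(s)\|_\gamma,
$$

and normalize $a$ so that $\|Z\|_D=1$. Then

$$
(\Delta_{s,x}+M)Z=0,\qquad Z|_{\mathbb R\times\partial\Omega}=0,\qquad Z(0)=a.
$$

Across any flat part of the boundary, $Z$ extends by odd reflection to a solution of the same equation. By (R1), the functions $Z$ and these extensions are uniformly analytic.

The series defining $Z$ gives $1\le e^{CL}\|a\|$. By (R3) and interior estimates,

$$
\|a\|\le e^{CL},\qquad \|a\|_\omega\ge e^{-C_\omega L},\qquad\|Z\|_{\mathcal B}\ge e^{-C_{\mathcal B}L} \tag{10}
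$$

for every fixed ball $\omega\Subset\Omega$, and every fixed ball $\mathcal B\Subset D$ centred on $\{s=0\}$.

**Lemma 9.** *Let $b\ge1$ and $\sigma=2b/(b+1)$. Suppose that, for all $L\ge 1$ and all normalized $a\in E_L$,*

$$
\varepsilon\ge e^{-CL^\sigma}. \tag{11}
$$

*Then (3) holds with $K=e^{C/T^b}$.*

*Proof.* This is the Lebeau–Robbiano argument [16, 18], written as a weighted absorption. By (10), (11) and Lemma 4, every $z_0\in E_L$ satisfies

$$
\|z(T)\|\le e^{C(1/T+L^\sigma)}\int_0^T\|F(t)\|_\gamma\,dt.
$$

Now let $z_0$ be any finite sum, and put $O=\int_0^T\|F\|_\gamma\,dt$. For $t\le T$, apply this estimate on $(3t/4,t)$ to the projection of $z$ onto $E_L$. On that interval, the remaining part of $z$ has $H^2$ norm at most $Ct^{-1}e^{-L^2t/8}\|z(t/2)\|$. Hence

$$
\|z(t)\|\le e^{C_2(1/t+L^\sigma)}\big(O+e^{-L^2t/8}\|z(t/2)\|\big).
$$

Take $L=\Lambda t^{-(b+1)/2}$ and $\alpha=C_2(1+\Lambda^\sigma)$. Since $\sigma<2$, we can fix $\Lambda\ge1$ such that $\Lambda^2/8\ge2^b\alpha+1$. The finite quantity

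$$
J=\sup_{0<t\le T}e^{-\alpha/t^b}\|z(t)\|
$$

then satisfies $J\le O+e^{-1}J$. Thus $\|z(T)\|\le2e^{\alpha/T^b}O$. $\square$

It remains to prove (11). We may assume that $\varepsilon\le1$. Since the spaces $E_L$ are nested, we may also assume that $L$ is large.

## 6. Convex polytopes: proof of Theorem 2

We prove (11) with $\sigma=1$, by unfolding the polytope as one does for billiards. Let $\mathcal G$ be the group generated by the reflections in the facets of $\Omega$.

### Negligible operators

Let $Q$ be a differential operator in $x$ with polynomial matrix coefficients. Call $Q$ *negligible* if, for every compact $K\subset\Omega$, there are $C,\theta>0$, independent of $L$ and $a$, such that

$$
\sup_K|Qa|\le e^{CL}\varepsilon^\theta.
$$

By (R2), an $L^2$ bound of this form on one ball suffices. Negligible operators have three properties.

**(i)** *They are closed under sums, and under left composition with differential operators having polynomial coefficients.*

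This follows by interpolation, because all derivatives of $a$ are uniformly bounded on compact sets.

**(ii)** *If $Q$ is negligible and $g\in\mathcal G$, then $Q^gf:=(Q(f\circ g))\circ g^{-1}$ is negligible.*

It suffices to consider a facet reflection $g$. The odd extension $\tilde a$ equals $-a\circ g$ on $g\Omega$. Apply (R2) to $Q\tilde a$ on the connected open set formed by $\Omega$, $g\Omega$ and the open facet. This gives the bound on compact subsets of $g\Omega$, which is the claim.

**(iii)** *If $N$ is a constant matrix, $|e|=1$, and $\partial_e^RN$ is negligible for some $R\ge1$, then $N$ is negligible.*

Let $W$ be the span of the images of $e$ under the linear parts of $\mathcal G$. Choose a basis $(e_i)$ of $W$ among these images. By (ii), each $\partial_{e_i}^RN$ is negligible. Let $\Delta_W$ be the Laplacian along $W$. When $\Delta_W^{dR}$ is expanded in the $\partial_{e_i}$, every monomial contains some $\partial_{e_i}^R$. So $\Delta_W^{dR}N$ is negligible.

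The space $W$ is invariant under the linear part of each facet reflection, so each facet normal lies in $W$ or in $W^\perp$. Thus $\Omega=\Omega_1\times\Omega_2$ with $\Omega_1\subset W$ and $\Omega_2\subset W^\perp$, where $\Omega_2$ may be a point. A product eigenbasis shows that $\Delta_W$ preserves $E_L$ and that $\|\Delta_Wf\|\ge\lambda_1(\Omega_1)\|f\|$ there. Now (R3) gives

$$
\|Na\|\le C\|\Delta_W^{dR}Na\|\le e^{CL}\varepsilon^\theta,
$$

which proves (iii).

### A first negligible operator

Define $q_j$ by the formal expansion

$$
\xi(\xi^2+X)^n\exp\Big(x\xi\big(\sqrt{1+X/\xi^2}-1\big)\Big)=\sum_{j\ge0}q_j(x,\xi)X^j.
$$

Then $q_j=\xi^{2n+1-2j}\pi_j(x\xi)$, where $\pi_j$ is a polynomial of degree $j$ with leading coefficient $1/(2^jj!)$. For $r<n$, define the differential operators

$$
Q_r=\sum_{j\le r}q_j(x_d,\partial_d)B^*M^j,\qquad Q=Q_{n-1},
$$

with the powers of $x_d$ placed to the left of the derivatives.

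Since $M^n=0$, for $\xi\ne0$ and $c\in\mathbb C^n$ we have

$$
Q(e^{x_d\xi}c)=B^*\xi(\xi^2+M)^n\exp\Big(x_d\,\xi\sqrt{I+M/\xi^2}\Big)c.
$$

A differential operator is determined by its action on exponentials. Therefore

$$
\partial_d^2Q=Q(\partial_d^2+M),
$$

and $v=QZ$ is harmonic.

Near $0$, the function $Z$ is odd in $x_d$. Since $q_j(-x,-\xi)=-q_j(x,\xi)$, the function $v$ is even. Its trace on $\{x_d=0\}$ is

$$
B^*\partial_d(\partial_d^2+M)^nZ=(-\Delta_{s,x'})^nB^*\partial_dZ,\qquad x'=(x_1,\dots,x_{d-1}).
$$

By interpolation with the uniform bounds on higher derivatives, this trace has $L^2$ norm $O(\varepsilon^{1/2})$ near $0$. By (R4), $Q$ is negligible.

### Sending the hyperplane to infinity

Write $\Omega=\bigcap_i\{\ell_i>0\}$, with $\ell_i$ affine and $|\nabla\ell_i|=1$. Fix $o\in\Omega$. The reflection $R_i$ in the $i$-th facet satisfies

$$
|R_ix-o|^2=|x-o|^2+4\ell_i(x)\ell_i(o).
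$$

Whenever $\ell_i(x)\le-1$, it decreases $|x-o|^2$ by at least a fixed amount. So every point can be moved by $\mathcal G$ into the bounded set $\bigcap_i\{\ell_i>-1\}$.

Apply this to the points $(0,\dots,0,k)$. We obtain $g_k\in\mathcal G$ such that

$$
x_d\circ g_k^{-1}=e^{(k)}\cdot x+c_k,\qquad |e^{(k)}|=1,\qquad c_k\to\infty.
$$

After passing to a subsequence, $e^{(k)}\to e$.

We show by downward induction on $r$ that every $B^*M^r$ is negligible. This is trivial for $r\ge n$. Let $r<n$, and suppose it holds for all larger exponents. By (i), $Q_r$ is negligible. By (ii), so are the operators

$$
c_k^{-r}Q_r^{g_k}=c_k^{-r}\sum_{j\le r}q_j\big(e^{(k)}\cdot x+c_k,\ \partial_{e^{(k)}}\big)B^*M^j.
$$

They converge to $(2^rr!)^{-1}\partial_e^{2n+1-r}B^*M^r$ within a finite-dimensional space of operators. The limit is therefore a finite linear combination of them, and is negligible. By (iii), $B^*M^r$ is negligible.

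By (K) and (i), the identity is negligible. Now (10) gives $e^{-CL}\le e^{CL}\varepsilon^\theta$, which is (11) with $\sigma=1$. Lemma 9 completes the proof. $\square$

## 7. Smooth domains: proof of Theorem 3

Now $M^2=0$. Fix $\sigma>1$, and choose an integer $J\ge1$ such that $\delta=1/J$ satisfies $1+2\delta\le\sigma$. Write $N=d+1$ and $X=(s,x)$. In this section, $\nabla$ and $\Delta$ act in $X$.

Define

$$
v=B^*\big(\partial_dZ+\tfrac12x_dMZ\big).
$$

Then

$$
\Delta v=B^*\big(-M\partial_dZ+M\partial_dZ-\tfrac12x_dM^2Z\big)=0.
$$

Near $0$, the function $v$ is even in $x_d$, with trace $B^*\partial_dZ$. By (R4) and (R2), for every compact $K\subset D$,

$$
\sup_K|v|\le C_K\,\varepsilon^{\theta_K}. \tag{12}
$$

We will carry this smallness to a second boundary point, where the Cauchy data of $v$ determine those of $Z$.

### Step 1. An identity on the boundary

Since $\int_{\partial\Omega}x_d\nu_d=|\Omega|>0$, there is $x^*\in\partial\Omega$ at which $x_d\nu_d\ne0$. Put $p=(0,x^*)$. We claim that, for $Y\in\partial D$ near $p$,

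$$
|\partial_\nu Z(Y)|\le C\big(|v(Y)|+|\nabla v(Y)|\big). \tag{13}
$$

Let $f=B^*Z$. On $\partial D$ near $p$ we have $v=\nu_d\,\partial_\nu f$, hence $\nabla f=(\nu/\nu_d)\otimes v$. Differentiating this identity tangentially bounds $\nabla^2f(Y)(e,\cdot)$ by the right side of (13), for every unit tangent vector $e$. The remaining entry $\nabla^2f(Y)(\nu,\nu)$ obeys the same bound, because $\Delta f(Y)=-B^*MZ(Y)=0$.

At $Y$ we also have

$$
\partial_\nu v=\partial_\nu\partial_df+\tfrac12x_dB^*M\partial_\nu Z.
$$

Thus both $B^*\partial_\nu Z(Y)$ and $B^*M\partial_\nu Z(Y)$ are bounded by the right side of (13). Condition (K) and $M^2=0$ give the claim.

### Step 2. A boundary point with controlled growth

Use (R5) with $\psi(X)=-\operatorname{dist}(X,\partial D)-|X-p|^2$, where the distance is signed and positive in $D$. Then $\varphi(p)=0$, and $\varphi<0$ elsewhere in $\overline D$ near $p$.

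Fix $r>0$ so small that (R5) and (13) apply in $B(p,5r)$. Choose $c>0$ with $\varphi\le-2c$ on $\overline D\cap\{r\le|X-p|\le4r\}$. Choose a ball $\mathcal B\Subset D\cap B(p,r)$, centred on $\{s=0\}$, on which $\varphi\ge-c/2$.

Set $\tau=\max(1,2C_{\mathcal B}/c)\,L$. By (10),

$$
\mathcal M:=\|e^{\tau\varphi}Z\|_{D\cap B(p,3r)}\ge e^{-c\tau}.
$$

Let $Y$ maximize $e^{\tau\varphi}|\partial_\nu Z|$ on $\partial D\cap\overline{B(p,r)}$, and put $\Theta=|\partial_\nu Z(Y)|$.

Apply (R5) to $\chi Z$, where $\chi\in C_c^\infty(B(p,4r))$ equals $1$ on $B(p,3r)$. The term $M\chi Z$ is absorbed for large $\tau$. Since $Z$ and $\nabla Z$ are uniformly bounded on $D\cap B(p,4r)$, we get

$$
\mathcal M\le Ce^{\tau\varphi(Y)}\Theta+Ce^{-2c\tau}.
$$

For large $L$, the last term is at most $\mathcal M/2$. Hence $\mathcal M\le Ce^{\tau\varphi(Y)}\Theta$. Because $\varphi$ is nonpositive and Lipschitz, it follows that

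$$
\Theta\ge C^{-1}e^{-c\tau},\qquad \|Z\|_{D\cap B(Y,\rho)}\le Ce^{C\tau\rho}\Theta\quad(0<\rho\le2r). \tag{14}
$$

Interior and Dirichlet elliptic estimates on balls of radius $1/\tau$ now bound $|\nabla^jZ(X)|$ by $C_j\tau^{j+N/2}e^{C\tau|X-Y|}\Theta$. Consequently,

$$
|\nabla^jv(X)|\le C_j\tau^{j+1+N/2}e^{C\tau|X-Y|}\Theta\qquad(X\in\overline D,\ |X-Y|\le r). \tag{15}
$$

### Step 3. Smallness down to distances below $1/\tau$

Put

$$
\mathcal B_\rho=B(Y-\rho\nu(Y),\rho),\qquad \mathcal B'_\rho=B(Y-\rho\nu(Y),\rho/2).
$$

Fix $\rho_0\le r/2$, independent of $Y$, such that $\mathcal B_{\rho_0}\subset D$.

We use the following three-ball estimate. Let $0<\rho'\le\rho\le\rho_0$ and $\kappa\ge0$. If $|v|\le H$ on $\mathcal B_\rho$ and $|v|\le He^{-\kappa}$ on $\mathcal B'_\rho$, then

$$
|v|\le(4\rho/\rho')^{N/2}He^{-\kappa\rho'/(4\rho)}\quad\text{on }\mathcal B'_{\rho'}. \tag{16}
$$

To see this, let $m(t)$ be the mean of $|v|^2$ over the ball of radius $t$ concentric with $\mathcal B_\rho$. Expansion in spherical harmonics shows that $m$ is a power series with nonnegative coefficients. So $\log m$ is convex in $\log t$. With $h=\rho'/(4\rho)$, this gives $m((1-h)\rho)\le H^2e^{-2\kappa h}$. Every point of $\mathcal B'_{\rho'}$ lies within $(1-2h)\rho$ of the centre. The mean value inequality on balls of radius $h\rho$ then gives (16).

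Let $K\subset D$ be a fixed compact set containing $\mathcal B'_{\rho_0}$ for every possible $Y$. Suppose, for contradiction, that

$$
\sup_K|v|\le\exp(-2\tau^{1+2\delta}). \tag{17}
$$

Set $\rho_j=\rho_0\tau^{-j\delta}$ and $\kappa_j=8^{-j}\tau^{1+(2-j)\delta}$. We claim that, for large $\tau$,

$$
|v|\le\Theta e^{-\kappa_j}\quad\text{on }\mathcal B'_{\rho_j},\qquad 0\le j\le J+1. \tag{18}
$$

For $j=0$, this follows from (14) and (17). Assume it for some $j\le J$. By (15), we may apply (16) with $H=C\tau^{1+N/2}e^{C\tau\rho_j}\Theta\ge\Theta$. On $\mathcal B'_{\rho_{j+1}}$, we obtain

$$
|v|\le\Theta\exp\big(C\log\tau+C\tau^{1-j\delta}-2\kappa_{j+1}\big).
$$

Here $\kappa_{j+1}=8^{-j-1}\tau^\delta\tau^{1-j\delta}$ and $1-j\delta\ge0$. For large $\tau$, the first two terms in the exponent therefore sum to at most $\kappa_{j+1}$. This proves (18).

### Step 4. The contradiction

Let $\rho=\rho_{J+1}=\rho_0\tau^{-1-\delta}$. Fix an integer $q$ with $q\delta\ge4+N/2$. Let $P$ be the Taylor polynomial of $v$ at $Y$ of degree $q-1$. By (15), on $\mathcal B_\rho$,

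$$
|v-P|\le C\rho^q\tau^{q+1+N/2}\Theta\le C\tau^{-3}\Theta.
$$

Since $\kappa_{J+1}=8^{-J-1}\tau^\delta$, (18) gives $|P|\le C\tau^{-3}\Theta$ on $\mathcal B'_\rho$. By scaling and equivalence of norms on polynomials of degree less than $q$,

$$
|v(Y)|+\rho|\nabla v(Y)|\le C\tau^{-3}\Theta.
$$

As $\rho^{-1}\le C\tau^2$, (13) yields $\Theta\le C\Theta/\tau$. This is impossible for large $L$, because $\Theta>0$.

Thus (17) fails for all large $L$. By (12),

$$
C\varepsilon^{\theta_K}\ge\exp(-2\tau^{1+2\delta}).
$$

Since $\tau$ is a fixed multiple of $L$ and $1+2\delta\le\sigma$, this proves (11). As $\sigma>1$ was arbitrary, Lemma 9 gives Theorem 3 for every $b>1$. $\square$
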